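\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\CC}{\mathbb C}\newcommand{\bt}{\boxtimes}\newcommand{\un}{\mathbf 1}
\newcommand{\rZ}{\mathrm Z}\newcommand{\rH}{\mathrm H}
\newcommand{\mop}{{\otimes\mathrm{op}}}\newcommand{\bop}{{\sigma\mathrm{op}}}
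\newcommand{\LFP}{\mathbf{Pr}}\newcommand{\Tens}{\mathbf{Tens}}\newcommand{\BrTens}{\mathbf{BrTens}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Vect}{Vect}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coev}{coev}\DeclareMathOperator{\Witt}{Witt}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{Invertible braided tensor categories without finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an abelian braided tensor category generated by dualizable objects is invertible in the Morita $4$-category $\BrTens$ if, and only if, it is finite and non-degenerate. Thus finiteness, a hypothesis in the theorem of Brochier--Jordan--Safronov--Snyder, is a consequence of invertibility. We also give a short invertibility criterion for arbitrary braided tensor categories, and show that without rigidity there are infinite invertible ones. Finally, we identify the Picard group of the cp-rigid part of $\BrTens$ with the non-semisimple Witt group, and prove that the Witt group of braided fusion categories does \emph{not} embed in the Picard group of $\BrTens$ itself. The kernel is infinite, and we construct elements of it from abelian surfaces.
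\end{abstract}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Brochier, Jordan, Safronov and Snyder \cite[Theorem 1.1]{BJSS} showed that a finite braided tensor category is invertible in $\BrTens$ exactly when it is non-degenerate. The objects of $\BrTens$ need be neither finite nor rigid. Those authors asked whether their invertibility conditions force finiteness, and whether the Witt group embeds in the Picard group of $\BrTens$. This paper answers both questions.

We keep their conventions. The field $k$ is algebraically closed of characteristic zero, and $\LFP$ is the $2$-category of locally presentable $k$-linear categories and colimit-preserving functors. Tensor categories and braided tensor categories are $E_1$- and $E_2$-algebras in $\LFP$, and their Morita categories are $\Tens$ and $\BrTens$. A finite tensor category is the ind-completion of one in the sense of \cite{EGNO}. A tensor category is cp-rigid if it has enough compact projectives and these have left and right duals.

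\subsection{Main results}

A braided tensor category $\cA$ is \defterm{non-degenerate}, \defterm{factorizable} or \defterm{cofactorizable} when the first, second or third of the natural functors
\[\Vect\to\rZ_2(\cA),\qquad \cA\bt\cA^\bop\to\rZ_1(\cA),\qquad \HC(\cA)\to\End(\cA)\]
is an equivalence. Here $\rZ_1$ and $\rZ_2$ are the Drinfeld and M\"uger centers, and $\HC$ is recalled in Section \ref{sec:general}. We call $\cA$ \defterm{rigidly generated} if it is a Grothendieck abelian category in which every object is a quotient of a sum of dualizable objects. This class contains all cp-rigid braided categories, and the ind-completions of all braided tensor categories in the sense of \cite{EGNO}. We do not require projectives, a compact or simple unit, or finite-dimensional Hom spaces.

\begin{theorem}\label{thm:rigid}
For a nonzero rigidly generated braided tensor category $\cA$, the following are equivalent:
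\begin{enumerate}
\item $\cA$ is invertible in $\BrTens$.
\item $\cA$ is factorizable.
\item $\cA$ is a finite braided tensor category and is non-degenerate.
\end{enumerate}
If $\cA$ is cp-rigid, they are also equivalent to cofactorizability.
\end{theorem}

The closest earlier results are the relative versions of \cite[Theorem 1.1]{BJSS} due to D\'ecoppet \cite{Dec} and Kinnear \cite{Kin}. They assume finiteness of the category and of its M\"uger fiber, respectively.

For general $\cA$, the criterion of \cite[Theorem 1.4]{BJSS} asks for $3$-dualizability and all three conditions above. It has been extended in that form to $E_n$-algebras \cite{BV,SSS}. We show that in $\LFP$ half of these six requirements are redundant.

\begin{theorem}\label{thm:general}
A braided tensor category is invertible if, and only if, it is nonzero, $2$-dualizable in $\Tens$, and factorizable. The same holds with ``cofactorizable'' in place of ``factorizable''.
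\end{theorem}

One might now hope that Theorem \ref{thm:rigid} holds with no rigidity hypothesis. It does not.

\begin{theorem}\label{thm:centers}
Let $\cC$ be the ind-completion of a tensor category in the sense of \cite{EGNO} with enough projectives. Then $\cC\colon\rZ_1(\cC)\to\Vect$ is an equivalence in $\BrTens$.
\end{theorem}

For instance $\rZ_1(\Vect_{\mathbb Z})$, the category of $\mathbb Z$-graded $k[t^{\pm1}]$-modules with $t$ in degree zero, is invertible and has infinitely many simple objects. Theorems \ref{thm:rigid} and \ref{thm:centers} settle the question in \cite[Remark 1.7]{BJSS}: factorizability and cofactorizability each imply finiteness for cp-rigid categories, and neither does in general. The finite case of Theorem \ref{thm:centers} is \cite[Question 4.7]{BJSS}. A derived analog for loop stacks is due to Scheimbauer and Van Dyke \cite{SV}.

Next we pass to equivalence classes. Let $\Witt$ be the group of non-degenerate braided fusion categories modulo centers of fusion categories \cite{DMNO}. Define $\Witt^{\mathrm{fin}}$ likewise using finite tensor categories. Let $\BrTens^{\mathrm{cp}}$ be the subcategory of \cite{BJS} whose objects and $1$-morphisms are cp-rigid.

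\begin{theorem}\label{thm:cpWitt}
The natural map $\Witt^{\mathrm{fin}}\to\Pic(\BrTens^{\mathrm{cp}})$ is an isomorphism, and $\Witt\to\Pic(\BrTens^{\mathrm{cp}})$ is injective.
\end{theorem}

The Morita theory of \emph{finite} cp-rigid categories was developed by D\'ecoppet and Stroi\'nski \cite{DS}, using the theorem of \cite{CSZ} on which we also rely. The new point here is that neither objects nor $1$-morphisms are assumed finite. By the example of Ostrik and Utiralova \cite{OU}, the second map is not surjective.

The natural remaining hope is that Theorem \ref{thm:cpWitt} holds for all of $\BrTens$. Our last result disproves this. For a prime $p$, let $\cN_p$ be the pointed braided fusion category with group $\mathbb F_{p^2}$, whose quadratic form is the norm followed by a nontrivial character of $\mathbb F_p$. Thus $\cN_2$ is the three-fermion category.

\begin{theorem}\label{thm:kernel}
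For any two primes $p$ and $q$, the categories $\cN_p$ and $\cN_q$ are equivalent in $\BrTens$. Consequently the kernel of $\rho\colon\Witt\to\Pic(\BrTens)$ contains an elementary abelian $2$-group of infinite rank. For $p\ne q$, the category $\cN_p\bt\cN_q$ is trivial in $\Pic(\BrTens)$ but is not the center of a finite tensor category.
\end{theorem}

This answers \cite[Questions 4.3 and 4.4]{BJSS} in the negative. Witt classes have been expected to become trivial in analytic settings; see \cite{Hen,SV}, and compare \cite{FHLT}. Our trivializations are algebraic and lie in $\LFP$. We do not determine $\Pic(\BrTens)$, or the whole kernel of $\rho$; see the questions at the end of the paper.

\section{Invertibility of general braided tensor categories}\label{sec:general}

In this section we prove Theorem \ref{thm:general}, together with a criterion for $1$-morphisms that is used throughout.

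\subsection{Central algebras}

We recall the following from \cite[\S\S2.2--2.3]{BJSS}. A tensor category $\cC$ is $2$-dualizable if and only if it is dualizable in $\LFP$ and as a module over $\cC^e=\cC\bt\cC^\mop$. A $\cB$-central algebra $\cC$ is a $1$-morphism $\cB\to\Vect$, and it always has a right adjoint. The unit $\eta_\cC$ is $\cC$ as a $(\cB,\cC^e)$-bimodule. The counit $\epsilon_\cC$ is $\cC$ as an $(\rH(\cC),\Vect)$-bimodule, where $\rH(\cC)=\cC\bt_\cB\cC^\mop$ acts by left and right multiplication. The $1$-morphism $\cC$ is an equivalence if and only if both bimodules are invertible.

A braided tensor category $\cA$ is invertible if and only if the $\cA\bt\cA^\bop$-central algebra $\cA$ is an equivalence. For this central algebra, $\rH(\cA)$ is $\HC(\cA)$.

By \cite{BJS}, a cp-rigid tensor category is $2$-dualizable, and its tensor product $T\colon\cC^e\to\cC$ has a colimit-preserving $\cC^e$-linear right adjoint $T^R$.

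\begin{lemma}\label{lem:morita}
Let $\cM$ be a dualizable left module over a tensor category $\cD$. Suppose there are a module functor $f\colon\cM\to\cD$, an object $m$, and a cokernel sequence $c\to f(m)\to\un\to0$. Then $-\bt_\cD\cM$ reflects equivalences of right $\cD$-modules, and $\cM$ is an invertible bimodule between $\cD$ and $\cE=\End_\cD(\cM)^\mop$. The hypothesis holds if $\cD=\Vect$ and $\cM$ is nonzero and dualizable.
\end{lemma}
\begin{proof}
Put $d=f(m)$. Then $c\otimes d\to d\to\un\to0$ is also a cokernel sequence. Let $F\colon\cX\to\cY$ be a module functor such that $F\bt_\cD\cM$ is an equivalence. The functor $-\otimes d$ factors as $\cX\to\cX\bt_\cD\cM\to\cX$, compatibly with $F$.

If $F(g)=0$, then $g\otimes d=0$ and so $g=0$. Thus $F$ is faithful. Given $g\colon Fx\to Fx'$, we have $g\otimes d=F(h)$ for some $h$. By faithfulness the composite $x\otimes d\to x'\otimes d\to x'$ descends to $x$, and this gives a preimage of $g$. Finally, every $y\in\cY$ is the cokernel of $y\otimes c\otimes d\to y\otimes d$, and both terms are in the essential image. Hence $F$ is an equivalence.

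The unit $\cE\to\cM^*\bt_\cD\cM$ of the duality is an equivalence. By a triangle identity the counit becomes an equivalence after $-\bt_\cD\cM$, so it is one. The last assertion holds because the evaluation of a nonzero dualizable category is nonzero.
\end{proof}

\begin{proposition}\label{prop:central}
Let $\cC$ be a $\cB$-central algebra which is nonzero and dualizable in $\LFP$. Each of the following implies that $\cC\colon\cB\to\Vect$ is an equivalence:
\begin{enumerate}
\item $\eta_\cC$ is invertible.
\item $\cB$ is invertible and $\rH(\cC)\to\End(\cC)$ is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:morita}, $\epsilon_\cC$ is invertible as soon as $\rH(\cC)\to\End(\cC)$ is an equivalence.

In case (1), a triangle identity shows that $\epsilon_\cC$ whiskered with $\cC$ is invertible. This is the $(\rH(\cC)\bt\cC,\cC)$-bimodule $\cC\bt\cC$. So $\rH(\cC)\bt\cC\to\End_\cC(\cC\bt\cC)=\End(\cC)\bt\cC$ is an equivalence, and Lemma \ref{lem:morita} cancels the factor $\cC$.

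In case (2), the homotopy category of $\BrTens$ contains $f=\cC\colon\cB\to\Vect$ and $g\colon\Vect\to\cB$ with $fg=\id$. As $\cB$ is invertible, $gf=\lambda\bt\id_\cB$ for an endomorphism $\lambda$ of $\Vect$. Then $\id=fgfg=\lambda\bt fg=\lambda$, so $gf=\id$.
\end{proof}

\subsection{Factorizability and cofactorizability}

The bimodule $\eta_\cA$ is a square with $\cA$ acting along its four sides. The next lemma rotates the square by a quarter turn.

\begin{lemma}\label{lem:rotate}
Let $\cA$ be any braided tensor category. If the $(\cA\bt\cA^\bop,\cA^e)$-bimodule $\eta_\cA$ has a one-sided inverse, then it is invertible.
\end{lemma}
\begin{proof}
Number the four commuting actions as follows: (1) the central action of $\cA^\bop$, (2) left multiplication, (3) the central action of $\cA$, (4) right multiplication. Use $\sigma_{a,x}\colon a\otimes x\to x\otimes a$ to write the last as a left action of $\cA$. Then each action is $x\mapsto a\otimes x$. For $i<j$, the $j$th commutes past the $i$th by $\sigma_{a_j,a_i}\otimes\id_x$.

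Conjugate the fourth action by the double braiding $M_{a,x}=\sigma_{x,a}\sigma_{a,x}$. We have
\begin{align*}
(\id_b\otimes M_{a,x})(\sigma_{a,b}\otimes\id_x)M_{a,b\otimes x}^{-1}&=\sigma_{b,a}^{-1}\otimes\id_x,\\
M_{a,b\otimes x}(\id_a\otimes M_{b,x})&=M_{a\otimes b,x}(M_{a,b}\otimes\id_x).
\end{align*}
By the first identity the order of the actions becomes $4,1,2,3$. By the second, the fourth action is only twisted by a monoidal autoequivalence $(\id,M^{\pm1})$. So, up to monoidal equivalences of the acting categories, the pairs $\{1,3\}$ and $\{2,4\}$ can be interchanged. That is, $\eta_\cA$ is equivalent to its transpose. Transposition exchanges left and right inverses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The conditions are necessary by \cite[Theorems 1.2 and 1.4]{BJSS}. Conversely, let $\cA$ be nonzero and $2$-dualizable, and put $\cB=\cA\bt\cA^\bop$. By Lemma \ref{lem:rotate} and Proposition \ref{prop:central}(1), it suffices to find a one-sided inverse of $\eta_\cA$.

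If $\cA$ is factorizable, then $\cB\simeq\End_{\cA^e}(\cA)\simeq\cA\bt_{\cA^e}\Hom_{\cA^e}(\cA,\cA^e)$ as $\cB$-bimodules, which provides one.

If $\cA$ is cofactorizable, then $\cA\bt_\cB\cA^\mop\simeq\End(\cA)=\cA\bt\cA^\vee$, where $\cA^\vee$ is the dual in $\LFP$. Make the left side an $(\cA^e,\cA^e)$-bimodule by letting one copy of $\cA^e$ act on each factor. On $\End(\cA)$, the first copy then pre- and postcomposes with left multiplications, and the second with right multiplications. So this bimodule is the external product of the $\cA$-bimodules $\cA$ and $\cA^\vee$. The Serre bimodule $\cA^\vee$ of a $2$-dualizable algebra is invertible \cite[\S4.6.4]{HA}. Hence the composite of $\eta_\cA$ with another bimodule is invertible, and $\eta_\cA$ has a one-sided inverse.
\end{proof}

\section{Invertibility of rigidly generated braided tensor categories}

In this section we show that factorizability forces finiteness when there are enough duals, and that it does not otherwise.

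\subsection{Categorical setup}

Let $\cA$ be rigidly generated, and let $\cD$ be its essentially small subcategory of dualizable objects. By the Gabriel--Popescu theorem, $x\mapsto h_x=\Hom(-,x)$ embeds $\cA$ fully in linear presheaves on $\cD$, with an exact left adjoint. Call a presheaf \emph{closed} if it is of the form $h_x$, and \emph{torsion} if the left adjoint kills it.

By \cite{LRS}, $\cA\bt\cA$ is the quotient of presheaves on $\cD\otimes\cD$ by the localizing subcategory generated by those which are torsion in one of the variables. Its closed objects are the presheaves closed in each variable, and $x\bt y$ is the image of $h_x\otimes_kh_y$.

\begin{lemma}\label{lem:kunneth}
If $f$ and $g$ are nonzero morphisms of $\cA$, then $f\bt g\neq0$. If all objects of $\cD$ are finitely generated, then $\Hom(a\bt b,x\bt y)=\Hom(a,x)\otimes\Hom(b,y)$ for $a,b\in\cD$.
\end{lemma}
\begin{proof}
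In each variable, $h_x\otimes h_y$ is a direct sum of closed presheaves. So it has no torsion in either variable, and it embeds in its closure. This gives the first claim. Under the second hypothesis, sums of closed presheaves are closed, so $h_x\otimes h_y$ is closed.
\end{proof}

\subsection{Factorizability and finiteness}

\begin{proposition}\label{prop:finite}
A nonzero, rigidly generated, factorizable braided tensor category is a finite braided tensor category.
\end{proposition}
\begin{proof}
Since $\cD$ is dense in $\cA$, a half-braiding with the objects of $\cD$ extends uniquely to $\cA$. Tensoring with an object of $\cD$ preserves limits, so the forgetful functor $\rZ_1(\cA)\to\cA$ creates limits. By factorizability this functor is the tensor product $T\colon\cA\bt\cA\to\cA$. Hence $T$ is faithful, preserves limits and colimits, and has a left adjoint $L$.

Suppose $i\colon I\to\un$ is a nonzero proper subobject, with cokernel $\pi$. Then $T(i\bt\pi)=\pi i=0$, which contradicts Lemma \ref{lem:kunneth}. So $\un$ is simple, and in particular finitely generated. By adjunction, $L(\un)$ and all objects of $\cD$ are finitely generated. Choose an epimorphism $y\bt z\to L(\un)$ with $y,z\in\cD$. It gives an injection
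\[\iota\colon\Hom(\un,a\otimes b)=\Hom(L(\un),a\bt b)\hookrightarrow\Hom(y,a)\otimes\Hom(z,b),\]
natural in $a,b\in\cA$.

For $a\in\cD$, choose a finite-dimensional $V_a\subset\Hom(y,a)$ with $\iota(\coev_a)\in V_a\otimes\Hom(z,a^\vee)$. If $g\colon a\to x$ kills $V_a$, then $(g\otimes\id)\coev_a=0$, so $g=0$. Hence $V_a\otimes y\to a$ is an epimorphism, and $y$ generates $\cA$.

Let $a,b\in\cD$. Every map $\un\to a\otimes b$ has the form $(\id\otimes g)\coev_a$, so $\iota$ lands in $V_a\otimes\Hom(z,b)$. Symmetrically, it lands in $\Hom(y,a)\otimes V'_b$ with $V'_b$ finite-dimensional. It therefore lands in $V_a\otimes V'_b$. In particular $R=\End(y)$ is finite-dimensional. By Gabriel--Popescu, $\cA$ is a quotient of the category of $R$-modules by a localizing subcategory. It is thus the category of $eRe$-modules for an idempotent $e$.

It remains to show that a compact object $x$ is dualizable. Write it as the cokernel of a map $a\to b$ in $\cD$, and put $x'=\ker(b^\vee\to a^\vee)$. The tensor product is exact, because $\bt$ and $T$ are. So the canonical map $x'\otimes w\to\underline{\Hom}(x,w)$ is invertible for every $w$, and $x'$ is a dual of $x$.
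\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Theorem \ref{thm:general} gives (1)$\Rightarrow$(2). A finite braided tensor category is factorizable if and only if it is non-degenerate \cite[Theorem 1.1]{Shi}. So Proposition \ref{prop:finite} gives (2)$\Rightarrow$(3). Since cp-rigid categories are $2$-dualizable, Theorem \ref{thm:general} gives (3)$\Rightarrow$(1) and the last assertion.
\end{proof}

\begin{remark}
Dualizable objects of $\LFP$ are Grothendieck abelian \cite{Ste}. So for the equivalence of (1) and (3) it is enough that dualizable objects generate $\cA$ under colimits.
\end{remark}

\subsection{Infinite invertible categories}

\begin{proof}[Proof of Theorem \ref{thm:centers}]
The category $\cC$ is cp-rigid. Let $P\to\un$ be a projective cover. Then $P\bt P$ is projective among the compact objects of $\cC^e$. It is therefore injective among them \cite[Proposition 6.1.3]{EGNO}, and so injective in $\cC^e$ by Baer's criterion.

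The functor $T$ is exact and kills no simple object, so it is faithful. Hence the unit $P\bt P\to T^R(P\otimes P)$ is a monomorphism, and it splits. Thus $\un\bt\un$ is a quotient of $T^R(P\otimes P)$. By Lemma \ref{lem:morita}, $\cC$ is an invertible bimodule between $\cC^e$ and $\rZ_1(\cC)$. Now apply Proposition \ref{prop:central}(1).
\end{proof}

\section{The Picard group of $\BrTens^{\mathrm{cp}}$}

In this section we cut an arbitrary cp-rigid trivialization down to a finite one.

\begin{proposition}\label{prop:cut}
Let $\cA$ be a finite braided tensor category, and let $\cC\colon\cA\to\Vect$ be an equivalence with $\cC$ cp-rigid. Then $\cA\simeq\rZ_1(\cD)$ for a finite tensor category $\cD$.
\end{proposition}
\begin{proof}
The letters $p,p',q,r,s,t$ denote compact projectives of $\cC$.

\emph{Step 1: Hom spaces.} The functor $\cC^e\to\rH(\cC)\simeq\End(\cC)$ is a base change of $T\colon\cA^e\to\cA$. So it has a colimit-preserving right adjoint and preserves compact projectives. Hence for all $p,p'$ there are $q,r$ such that
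\begin{equation}\label{eq:retract}
p'\otimes-\otimes p\quad\text{is a retract of}\quad\Hom(q,-)\otimes r.
\end{equation}
This gives a natural injection $\Hom(s,p'\otimes t\otimes p)\to\Hom(q,t)\otimes\Hom(s,r)$. Its source is representable in $s$ and corepresentable in $t$, by compact projectives. As in Proposition \ref{prop:finite}, the image lies in a product $V_t\otimes V'_s$ of finite-dimensional subspaces. Every $t$ is a retract of some $p'\otimes t\otimes p$, so every $\Hom(s,t)$ is finite-dimensional.

\emph{Step 2: a finite category of bimodules.} Fix $p\ne0$, and consider the nonzero algebra $x=p\otimes p^\vee$. The category ${}_x\cC_x$ of $x$-bimodules has compact projective generators $x\otimes t\otimes x$. Their Hom spaces are $\Hom(p^\vee\otimes s\otimes p,\,p^\vee\otimes t\otimes p)$. These are finite-dimensional by Step 1, because $p^\vee\otimes-\otimes p$ has a colimit-preserving right adjoint.

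Choose $p'\to\un$ such that $p'\otimes p\to p$ is an epimorphism, and take $q$ as in \eqref{eq:retract}. If $m$ is a nonzero $x$-bimodule, then $m\otimes p$ is a nonzero quotient of $p\otimes(p^\vee\otimes m\otimes p)$. So $p'\otimes m\otimes p\to m\otimes p$ is a nonzero epimorphism, and $\Hom(q,m)\neq0$. Hence $x\otimes q\otimes x$ alone generates, and ${}_x\cC_x$ is a finite category.

\emph{Step 3: a simple unit.} By Step 2 the bimodule $x$ has a simple quotient $y$, which is a quotient algebra. Then $\cD={}_y\cC_y$ is closed under sums and subquotients in ${}_x\cC_x$. So it is a finite category, and its unit is simple. It is $\cA$-central via $a\mapsto a\otimes y$.

Passing to modules over a colimit-preserving monad commutes with relative tensor products. Hence $\rH(\cD)$ is the category of bimodules over $y\otimes-\otimes y$ in $\rH(\cC)\simeq\End(\cC)$, which is $\End(\cD)$. By Proposition \ref{prop:central}(2), $\cD$ is an equivalence. In particular $\cA\simeq\rZ_1(\cD)$ and $\cD^e\simeq\End_\cA(\cD)^\mop$.

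\emph{Step 4: rigidity.} A finite $\cA$-module category is the category of modules over a compact algebra $R\in\cA$ \cite{DSS}. Applying this to $\cD$ gives $\cD^e\simeq{}_R\cA_R$. The unit of $\cD^e$ is simple, so $R$ is a simple algebra. Simple algebras in finite tensor categories are exact \cite{CSZ}, so ${}_R\cA_R$ is a finite tensor category \cite[\S7.12]{EGNO}. Since $\underline{\Hom}(d\bt\un,w\bt\un)=\underline{\Hom}(d,w)\bt\un$ for compact $d$, on either side, every compact object of $\cD$ is dualizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpWitt}]
The $1$- and $2$-morphisms of $\BrTens^{\mathrm{cp}}$ have adjoints in it \cite{BJS}. So one of its $1$-morphisms is an equivalence there as soon as it is one in $\BrTens$. The first map is then well defined by Theorem \ref{thm:centers}, surjective by Theorem \ref{thm:rigid}, and injective by Proposition \ref{prop:cut}. If $\cD$ is finite and $\rZ_1(\cD)$ is semisimple, then $\cD$ is fusion, because the forgetful functor preserves projectives. This gives the second claim.
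\end{proof}

\section{The Witt group and the kernel of $\rho$}

In this section we prove Theorem \ref{thm:kernel}. We start from the derived category of an abelian surface, with a twisted convolution. It carries a central action of a pointed category in the Witt class of $\cN_p\bt\cN_q$. We then single out an idempotent ideal of morphisms on which two-sided multiplication behaves like an operator of rank one. The ideal is defined by the isotropic lines of a Hermitian form, which exist over $\CC$ although they need not be rational. The trivializing tensor category consists of the modules that are firm for this ideal.

The convolution comes from Polishchuk's Heisenberg groupoid \cite{Pol1}. The action of Fourier--Mukai transforms on slopes goes back to Mukai and Polishchuk \cite{Muk,Pol2}. Metric groups were attached to biextensions of unipotent groups in \cite{Dat}. Firm modules are taken from Quillen \cite{Qui}, and appear as dualizable categories without enough projectives in \cite{Ste}.

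\subsection{Idempotent ideals}

Let $\cT$ be a small additive linear category, $\widehat\cT$ its category of linear presheaves, and $J=J^2$ a two-sided ideal of morphisms. Let $\cC(J)\subset\widehat\cT$ be the full subcategory of \defterm{firm} presheaves, those $Y$ for which $Y\otimes_\cT J\to Y$ is invertible. Put $Q=-\otimes_\cT J\otimes_\cT J$. A \defterm{telescope} is the colimit in $\widehat\cT$ of a sequence of morphisms in $J$.

\begin{lemma}\label{lem:firm}
\begin{enumerate}
\item $Q$ is a colimit-preserving right adjoint of $\cC(J)\subset\widehat\cT$. The category $\cC(J)$ is dualizable, and $\otimes_\cT$ identifies its dual with $\cC(J^{\mathrm{op}})$.
\item Telescopes are firm, and each morphism of $J$ factors through one. A family of telescopes generates $\cC(J)$ under colimits if the morphisms factoring through its members generate $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
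(1) Call $Y$ null if $YJ=0$; then $Y\otimes J=0$. So $-\otimes J$ inverts epimorphisms with null kernel. The map $Y\otimes J\to Y$ has null kernel and cokernel, and it follows that $-\otimes J$ turns any map with null kernel and cokernel into such an epimorphism. Hence $QY$ is firm and $Q$ inverts $QY\to Y$, which gives the adjunction. Thus $\cC(J)$ is a retract of $\widehat\cT$. The transposed idempotent $J\otimes J\otimes-$ cuts out $\cC(J^{\mathrm{op}})$.

(2) For a telescope $Y=\operatorname{colim}x_i$ we have $Y\otimes J=\operatorname{colim}J(-,x_i)=Y$. Each morphism of $J$ is a composite of two, and iterating gives a factorization through a telescope. Under the last hypothesis, any $Y$ with $YJ=Y$ is a quotient of a sum of members of the family. If $Y$ is firm, right exactness shows that the kernel $Y'$ again satisfies $Y'J=Y'$.
\end{proof}

\subsection{Slopes of vector bundles}

Let $E$ be an elliptic curve over $k$ whose endomorphism ring is the ring of integers $O$ of an imaginary quadratic field $K\subset\CC$. We use standard facts from \cite{Mum}. Identify $Y=E^n$ with its dual by the product polarization. Homomorphisms are then matrices over $O$, and duality is conjugate transposition. The N\'eron--Severi class of a line bundle is a Hermitian matrix over $O$, its \emph{slope}, and all such matrices occur. Hermitian matrices over $K$ will be called rational. We write $h<h'$ if $h'-h$ is positive definite.

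For rational $h$, let $\cL_h\subset D^b(Y)$ consist of the vector bundles $u$ such that, for some $j\ge1$, $[j]^*u$ is a sum of line bundles of slope $j^2h$. This class is closed under finite sums, summands, translations and twists by $\Pic^0$. Moreover $[j]_*\cL_{j^2h}\subset\cL_h$, and the identity functor is a retract of $[j]_*[j]^*$.

\begin{lemma}\label{lem:slopes}
\begin{enumerate}
\item Every object of $\cL_{h_1\oplus h_2}$ is a summand of some $u_1\bt u_2$ with $u_i\in\cL_{h_i}$.
\item If $h<h''<h'$, there are nonzero morphisms from $\cL_h$ to $\cL_{h'}$, and all of them factor through $\cL_{h''}$.
\item Let $\pi\colon Y\times E^m\to Y$ be the projection. Let $h$ be nondegenerate on $E^m$, with $i$ negative eigenvalues there. Then $R\pi_*\cL_h\subset\cL_{h'}[-i]$, where $h'(y)$ is the critical value of $h$ on the fiber over $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Using $[j]_*[j]^*$, we reduce (1) and (2) to line bundles and integral slopes. Then (1) is the seesaw principle. Part (2) is Mumford's observation that, for ample $L$ and $M$,
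\[\sum_{\alpha\in\Pic^0}H^0(L\otimes\alpha)\cdot H^0(M\otimes\alpha^{-1})=H^0(L\otimes M).\]
Indeed, the left side is nonzero and stable under the theta group, which acts irreducibly.

For (3), choose $\sigma\colon Y\to Y\times E^m$ with $\pi\sigma=[j]$ and with image $h$-orthogonal to $E^m$. By base change, $[j]^*R\pi_*u$ is the direct image of an object of $\cL_{j^2h'\oplus h|_{E^m}}$. Now use (1), the K\"unneth formula and the index theorem for line bundles.
\end{proof}

\begin{definition}
A set $\Sigma$ of complex Hermitian matrices is \defterm{admissible} if it is nonempty and connected, and each $s\in\Sigma$ is a limit of elements $s'<s$ of $\Sigma$. Let $J_\Sigma$ be the ideal of $D^b(Y)$ generated by the morphisms from $\cL_h$ to $\cL_{h'}$, for all $h<s<h'$ with $s\in\Sigma$.
\end{definition}

By Lemma \ref{lem:slopes}(2), $J_\Sigma$ is nonzero, and it is enough to take $h,h'$ in any given neighborhood of $s$. It is idempotent, since we can insert $h<s'<h''<s$ with $s'\in\Sigma$. By Lemma \ref{lem:slopes}(1) and (2), $J_{\Sigma_1\oplus\Sigma_2}$ is generated by the morphisms $f_1\bt f_2$ with $f_i\in J_{\Sigma_i}$.

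Give $W=\CC^n\oplus\CC^n$ the skew-Hermitian form $\Omega((x,\xi),(x',\xi'))=x^*\xi'-\xi^*x'$. We identify a Hermitian matrix with its graph, a Lagrangian subspace of $W$.

\begin{definition}
Let $\pi,\pi'\colon Z\to Y$ be homomorphisms, each isomorphic to a projection $Y\times E^m\to Y$. Let $N$ be a line bundle on $Z$ of slope $\nu$. A shift of $\Psi=R\pi'_*(N\otimes\pi^*-)$ is a \defterm{regular transform} if the space of complex solutions $(z,\xi,\xi')$ of
\[\pi^*\xi+\nu z=\pi'^*\xi'\]
maps isomorphically to $W$ under both $(\pi z,\xi)$ and $(\pi'z,\xi')$. Its \defterm{symbol} is the isometry $g_\Psi\colon(\pi z,\xi)\mapsto(\pi'z,\xi')$.
\end{definition}

By base change, regular transforms are closed under composition and external products, compatibly with symbols. By Grothendieck duality, the right adjoint $\Psi^R$ is regular with symbol $g_\Psi^{-1}$. Likewise, the conjugate of $\Psi$ by sheaf duality is regular, with symbol conjugated by $(x,\xi)\mapsto(x,-\xi)$. We regard this last map as the symbol of sheaf duality.

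\begin{lemma}\label{lem:transport}
Let $\Psi$ be regular and $\Sigma$ admissible. Suppose that $\Sigma'=g_\Psi\Sigma$ consists of graphs. Then $\Sigma'$ is admissible, and $\Psi(J_\Sigma)\subset J_{\Sigma'}[m]$ for some $m$. If the counit $\Psi\Psi^R\to\id$ has a section, then $\Psi(J_\Sigma)$ generates $J_{\Sigma'}[m]$.
\end{lemma}
\begin{proof}
For $s\in\Sigma$, the form $\pi^*s\pi+\nu$ is nondegenerate on $\ker\pi'$. Indeed, a vector $z$ in its radical gives a solution with $\xi=s\pi z$ and $\pi'z=0$. As $g_\Psi s$ is a graph, $\xi'=0$, and so $z=0$ by regularity.

By Lemma \ref{lem:slopes}(3), $\Psi(\cL_h)\subset\cL_{g_\Psi h}[m]$ for rational $h$ near $s$. The integer $m$ is locally constant in $s$, hence constant. Differentiating the critical value shows that the derivative of $h\mapsto g_\Psi h$ has the form $\dot h\mapsto b^*\dot hb$ with $b$ invertible. So this map preserves $<$ on a small convex neighborhood of $s$. The first two claims follow.

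The same argument applies to $\Psi^R$. If the counit $e$ has a section $i$, each bundle $u$ is a summand of $\Psi\Psi^Ru$, so the shift for $\Psi^R$ is $-m$. For $f\in J_{\Sigma'}[m]$ we then have $f=e\circ\Psi(\Psi^Rf)\circ i$ with $\Psi^Rf\in J_\Sigma$.
\end{proof}

\subsection{Twisted convolution}

Fix primes $p\neq q$. By Dirichlet's theorem and quadratic reciprocity, there is a prime $d\equiv3\pmod4$ modulo which $p$ and $q$ are non-squares. Then $p$ and $q$ are inert in $K=\mathbb Q(\sqrt{-d})$. Put $\gamma=(1+\sqrt{-d})/2$ and
\[X=E^2,\qquad\beta=\operatorname{diag}(p\gamma,-q\gamma),\qquad\varphi=\beta-\beta^*=\sqrt{-d}\,\operatorname{diag}(p,-q),\qquad G=\ker\varphi.\]
Let $B(x,y)=\mathcal P(x,\beta y)$, where $\mathcal P$ is the Poincar\'e biextension of $X\times X$. Its slope is $2\operatorname{Re}(x^*\beta y)$. The biextension structure makes $\cT=D^b(X)$ monoidal under
\[u*v=R\,\mathrm{add}_*(B\otimes(u\bt v)),\]
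with unit the skyscraper sheaf $\delta_0$.

For $a\in G$ there is a unique isomorphism $B(a,-)\cong B(-,a)$ normalized at the origin. By uniqueness it is multiplicative in both variables. So it defines half-braidings on the skyscrapers $\delta_a$, compatible with their products. We obtain a pointed braided fusion category $\cA$ with group $G$, and a braided functor $\cA\to\rZ_1(\widehat\cT)$.

\begin{lemma}\label{lem:class}
The category $\cA$ is non-degenerate, and is Witt equivalent to $\cN_p\bt\cN_q$.
\end{lemma}
\begin{proof}
The double braiding of $\delta_a$ and $\delta_b$ compares the two trivializations of $\mathcal P(a,\varphi b)$, given by $b\in\ker\varphi$ and by $a\in\ker\varphi^*$. This is the Weil pairing of $\varphi$, which is perfect.

Let $\kappa_n$ be the quadratic form on $E[n\sqrt{-d}]$ obtained in the same way from $n\gamma$. The form on $G$ is $\kappa_p\oplus\kappa_{-q}$. The construction is multiplicative in the biextension, and pulling back by $\alpha\in O$ raises the biextension to the power $\alpha\bar\alpha$. Hence $\kappa_n=\kappa_1^n$ on $E[\sqrt{-d}]\cong\mathbb Z/d$, and $\kappa_n(\alpha a)=\kappa_n(a)^{\alpha\bar\alpha}$.

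Let $a$ generate the $O$-module $E[p]\cong\mathbb F_{p^2}$. Taking $\alpha=p$ and $\alpha=1+p\gamma$ gives $\kappa_p(a)^p=1$, and non-degeneracy gives $\kappa_p(a)\ne1$. So the $p$-part of $\cA$ is $\cN_p$, and similarly for $q$. The $d$-part is $\kappa_1^p\oplus\kappa_1^{-q}$. It has an isotropic line, because $pq$ is a square modulo $d$.
\end{proof}

Let $\cT_2=D^b(X\times X)$ act on $\cT$ by integral transforms. Define $\mu\colon\cT_2\to\cT_2$ by the correspondence
\[Z=X^3\ni(x,t,y),\qquad\pi=(x,y),\qquad\pi'=(x+t+y,\,t),\qquad N=B(x,t)B(x,y)B(t,y).\]
Then $\mu(u\bt v)$ is the kernel of $u*-*v$. For $a\in G$, let $U\mapsto aU$ be the twisted translation of $\cT_2$ with $a(u\bt v)=(u*\delta_a)\bt(\delta_{-a}*v)$. The half-braiding is defined on kernels, and gives $\mu(aU)\cong\mu(U)$.

\begin{lemma}\label{lem:mu}
The counit of $\mu$ has a section, and $\bigoplus_{a\in G}\Hom(U,aU')\to\Hom(\mu U,\mu U')$ is bijective.
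\end{lemma}
\begin{proof}
With $w=x+y$ we have $N\cong B(x,y)\,\mathcal P(-\varphi x,t)\,B(t,w)$. So $\mu=e_2\circ(\varphi\times1)_*\circ e_1$. Here $e_1$ tensors with $B$ and passes to the coordinates $(x,w)$. The functor $e_2$ is a Fourier--Mukai transform in the first variable, followed by a twist and a change of coordinates. Both are equivalences \cite{Muk}.

The map $\varphi\times1$ is a $G$-torsor, so both claims hold for its direct image, with $G$ acting by translations. By bilinearity of $B$, $e_1$ identifies $U\mapsto aU$ with translation by $(a,0)$. The two resulting isomorphisms $\mu(aU)\cong\mu(U)$ come from isomorphisms between the same line bundles on $X^3$. They therefore differ by a nonzero scalar.
\end{proof}

Let $\tau(v)$ be the derived fiber of $v$ at $0$, with cohomology $\tau^n(v)$. Put $\theta(v)=(-1)^*v\otimes B(-t,t)$, where $t$ is the coordinate on $X$, and put $Dv=\theta(v)^\vee$. Base change gives natural isomorphisms
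\begin{equation}\label{eq:trace}
\tau(v*w)\cong R\Gamma(\theta(v)\otimes w)\cong\tau(w*v),\qquad\tau^n(v*w)\cong\Hom(Dv,w[n]).
\end{equation}
Put $\lambda=\id\bt\theta$. Then $\lambda(u\bt v)$ is the kernel of the rank-one functor $\tau(v*-)\otimes u$.

\begin{proposition}\label{prop:ideal}
After shifting $\tau$ and $\theta$ by a common amount, there are a nonzero idempotent ideal $J$ of $\cT$ and a full additive subcategory $\cU\subset\cT$ such that:
\begin{enumerate}
\item Morphisms of $J$ factor through $\cU$, and $\Hom(\cU,\cU[n])=0$ for $n<0$. Both $J$ and $\cU$ are stable under convolution with the $\delta_a$.
\item $\mu(J\bt J)$ and $\lambda(J\bt J)$ generate the same ideal $J_2$ of $\cT_2$.
\item $DJ=J$, and $\tau^n$ kills $J$ for $n<0$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Symbols.} Since $\varphi$ is invertible over $\CC$, the vectors $\xi_+=\xi-\beta x$ and $\xi_-=\xi-\beta^*x$ are coordinates on $W$. In them,
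\[\Omega=\omega(\xi_+,\xi'_+)-\omega(\xi_-,\xi'_-),\qquad\omega(\xi,\xi')=\xi^*\varphi^{-1}\xi'.\]
The symbol of $D$ is $(x,\xi)\mapsto(-x,\xi-(\beta+\beta^*)x)$, which exchanges $\xi_+$ and $\xi_-$.

For $\mu$, denote the inputs by $(x,\xi),(y,\eta)$ and the outputs by $(x+t+y,\zeta),(t,-\chi)$. The equations are
\[\zeta=\xi+\beta(t+y)=\eta+\beta^*(x+t)=\chi+\beta^*x+\beta y.\]
For given inputs they have a unique solution, in which $\varphi t=\eta_+-\xi_-$. It satisfies
\[\zeta_+=\xi_+,\qquad\zeta_-=\eta_-,\qquad\chi_+=\xi_-,\qquad\chi_-=\eta_+.\]
So $\mu$ is regular, and the symbol of $\lambda^{-1}\mu$ is
\begin{equation}\label{eq:swap}
(\xi_+,\xi_-;\eta_+,\eta_-)\longmapsto(\xi_+,\eta_-;\eta_+,\xi_-).
\end{equation}

\emph{The ideal.} The lines $l_s=\CC\cdot(\sqrt p,\sqrt q\,e^{is})$, for $s\in\mathbb R$, are isotropic for $\omega$. Hence $\Lambda_{s,s'}=\{\xi_+\in l_s,\ \xi_-\in l_{s'}\}$ is Lagrangian. Let $\Phi$ be the twist by a line bundle of scalar slope $n$, followed by the Fourier--Mukai transform. Its symbol is $(x,\xi)\mapsto(-\xi-nx,x)$. The determinant of $\xi+nx$ on $\Lambda_{0,0}$ is a polynomial in $n$. It does not vanish at $n=i$, because $(x,-ix)$ is not isotropic for $x\neq0$. So we can choose the integer $n$, and an open interval $I\ni0$, such that
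\[\Sigma=\{g_\Phi\Lambda_{s,s'}:s,s'\in I\}\]
consists of graphs.

A curve of Lagrangians has a tangent form $w\mapsto\Omega(w,\dot w)$, which is $\dot h$ for a curve of graphs. The tangent form of $l_s$ is nonzero. So that of $t\mapsto\Lambda_{s-t,s'+t}$ is definite, and $\Sigma$ is admissible.

Put $J=\Phi^{-1}(J_\Sigma)$, and let $\cU$ be the preimage under $\Phi$ of the vector bundles. Conjugation by $\Phi$ preserves the functors given by a translation and a twist by $\Pic^0$ \cite{Muk}. This gives (1).

The map \eqref{eq:swap} permutes the products $\Lambda_{s,s'}\times\Lambda_{t,t'}$ with indices in $I$. Apply Lemmas \ref{lem:transport} and \ref{lem:mu} to $\Sigma\oplus\Sigma$ and the conjugate of $\lambda^{-1}\mu$ by $\Phi\bt\Phi$. This gives (2) up to a shift, which we absorb into $\theta$ and $\tau$. Similarly, the symbol of $D$ permutes the $\Lambda_{s,s'}$, and sheaf duality takes $J_{-\Sigma}$ to $J_\Sigma$. So Lemma \ref{lem:transport} gives $DJ=J[m]$ for some $m$.

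\emph{Normalization.} The objects of $\cU$ have uniformly bounded amplitude. Let $n_0\in\mathbb Z\cup\{\infty\}$ be the least $n$ with $\tau^n(J)\ne0$. We find in two ways the least $n$ such that the functor $U\mapsto\tau^n(U(\delta_0))$ is nonzero on $J_2$. On $\lambda(f\bt g)$ it is the degree $n$ part of $\tau(g)\otimes\tau(f)$, so the answer is $2n_0$. On $\mu(f\bt g)$ it is $\Hom(Df,g[n])$, so by (1) and $J^2\neq0$ the answer is $m$. Thus $m=2n_0$. Replacing $J$ and $\cU$ by $J[n_0]$ and $\cU[n_0]$ preserves (1) and (2), and gives (3).
\end{proof}

\subsection{The trivializing tensor category}

Put $\cC=\cC(J)\subset\widehat\cT$ and $\cC_2=\cC(J_2)\subset\widehat\cT_2$. Extend $*$, $\tau^n$, $\mu$, $\lambda$, the shifts, and the action of kernels to presheaves by colimits. By Lemma \ref{lem:firm}, $\cC$ is nonzero and dualizable. Together with Proposition \ref{prop:ideal}, that lemma also gives the following facts.
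\begin{itemize}
\item[(a)] $\cC_2$ is generated under colimits by the $\mu(P\bt P')$ with $P,P'\in\cC$, and also by the $\lambda(P\bt P')$.
\item[(b)] The pairing $\tau^0(P*P')$ on $\cC$ is perfect, and $\tau^0(P*Y)=\tau^0(P*QY)$ for $P\in\cC$, $Y\in\widehat\cT$. This follows from \eqref{eq:trace} and $DJ=J$.
\item[(c)] For $P\in\cC$ and $n>0$, we have $\tau^{-n}(P)=0$ and $Q(P[-n])=0$. The latter holds because $J$ annihilates $u[-n]$ for $u\in\cU$.
\end{itemize}
We also have
\begin{equation}\label{eq:rankone}
\lambda(P\bt P')(Y)=\bigoplus_n\tau^n(P'*Y)\otimes P[-n].
\end{equation}
Let $\cM'\subset\widehat\cT$ be the closure under colimits of the $\cC[-n]$ with $n\ge0$. Let $\cM$ be the closure of $\cM'$ together with the $\delta_a$, $a\in G$.

\begin{proposition}\label{prop:tensor}
The subcategory $\cM$ is closed under $*$. The category $\cC$ is an $\cA$-central algebra in such a way that $Q\colon\cM\to\cC$ is monoidal and respects the central structures.
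\end{proposition}
\begin{proof}
By (c) and \eqref{eq:rankone}, $\lambda(P\bt P')(\delta_0)\in\cM'$. By (a), it follows that $P*P'=\mu(P\bt P')(\delta_0)\in\cM'$. Hence $\cM$ is monoidal, and $\cM'$ is a two-sided ideal in it. By (c), $\tau^{-n}$ vanishes on $\cM$ for $n>0$.

Let $w$ be a morphism of $\cM$ inverted by $Q$. We claim that $\tau^0(Y*w)$ is invertible for all $Y\in\cM'$. For $Y\in\cC$ this is (b). For $Y\in\cC[-n]$ with $n>0$, its source and target vanish. The general case follows by taking colimits.

Now let $Y\in\cM$ and $P\in\cC$. By the claim, $\tau^0(P*Y*w)$ and $\tau^0(P*w*Y)\cong\tau^0(Y*P*w)$ are invertible. By (b), $Q$ inverts $Y*w$ and $w*Y$. Since $Q$ has a fully faithful left adjoint, it is the localization at the morphisms it inverts. So the monoidal structure and the half-braidings descend to $\cC$ \cite{Day}. The product $Q(P*P')$ preserves colimits in each variable.
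\end{proof}

\begin{proposition}\label{prop:azumaya}
The functor $\cC\bt_\cA\cC^\mop\to\End(\cC)$ is an equivalence.
\end{proposition}
\begin{proof}
Consider the functors
\[\cC\bt_\cA\cC^\mop\xrightarrow{\ \mu\ }\cC_2\xleftarrow{\ \lambda\ }\cC\bt\cC,\]
where $\mu$ is balanced by the half-braidings. We first show that both are equivalences.

Telescopes lie in $\widehat\cU\subset\widehat\cT$. The inclusion $\cC\subset\widehat\cU$ has the colimit-preserving $\cA$-linear right adjoint $Q$. So it remains fully faithful after taking tensor products over $\Vect$ or over $\cA$.

By the K\"unneth formula and Proposition \ref{prop:ideal}(1), $\lambda$ is fully faithful on $\cU\otimes\cU$, hence on $\widehat\cU\bt\widehat\cU$. Since $\cA$ is pointed, $\widehat\cU\bt_\cA\widehat\cU$ is the presheaf category on the objects $u\bt v$, with Hom spaces
\[\bigoplus_{a\in G}\Hom(u,u'*\delta_a)\otimes\Hom(v,\delta_{-a}*v').\]
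By Lemma \ref{lem:mu}, $\mu$ is fully faithful on it. Thus both functors above are fully faithful. They preserve colimits, so by (a) they are equivalences.

Define $F\colon\cC_2\to\End(\cC)$ by $F(U)(Y)=Q(U(Y))$. In \eqref{eq:rankone} with $Y\in\cC$, the terms with $n<0$ vanish because $P'*Y\in\cM$. The terms with $n>0$ are killed by $Q$. So
\[F\lambda(P\bt P')=\tau^0(P'*-)\otimes P.\]
By (b), $F\lambda$ is an equivalence. Hence so are $F$ and $F\mu$. By Proposition \ref{prop:tensor}, the functor $F\mu\colon P\bt P'\mapsto Q(P*-*P')$, with its balancing, is the one in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
By Lemma \ref{lem:class}, $\cA$ is non-degenerate, hence invertible. By Propositions \ref{prop:azumaya} and \ref{prop:central}(2), $\cC\colon\cA\to\Vect$ is an equivalence. So $\rho$ kills $[\cN_p]+[\cN_q]$. The norm $\mathbb F_{q^2}\to\mathbb F_q$ is onto, so $\cN_q^\bop\simeq\cN_q$ and $2[\cN_q]=0$. Therefore $\cN_p$ and $\cN_q$ are equivalent in $\BrTens$.

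The Witt group of metric groups is the direct sum of its primary parts, and it embeds in $\Witt$ \cite[\S5.3]{DMNO}. The norm forms are anisotropic, so the classes $[\cN_p]$ are linearly independent over $\mathbb F_2$. This gives the statement about the kernel. If $\cN_p\bt\cN_q$ were the center of a finite tensor category, that category would be fusion, as in the proof of Theorem \ref{thm:cpWitt}. This would contradict the independence.
\end{proof}

The construction needs $\omega$ to have Lagrangian subspaces over $\CC$, so it says nothing about $\cN_p$ alone. We leave the following open; the second is \cite[Question 4.6]{BJSS}.

\begin{question}
What is the kernel of $\rho$? In particular, is the common class of the categories $\cN_p$ nontrivial in $\Pic(\BrTens)$?
\end{question}

\begin{question}
Is $\Witt^{\mathrm{fin}}\to\Pic(\BrTens)$ surjective? By Theorem \ref{thm:rigid}, a class outside its image has no rigidly generated representative.
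\end{question}

\end{document}
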